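\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\MMM}{{\mathcal M}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\bG}{{\boldsymbol{\mathcal G}}}
\newcommand{\bU}{{\boldsymbol{\mathcal U}}}
\newcommand{\bphi}{{\boldsymbol{\phi}}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
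\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}
\title{Moduli of framed sheaves via canonical generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D20; 14D22; 14J60}
\keywords{Framed sheaves, fine moduli spaces, stable pairs, Quot schemes}

\begin{abstract}
We give an elementary proof of the theorem of Bruzzo and Markushevich:
torsion-free sheaves on a smooth projective surface, with fixed Chern character
and a good framing on a big and nef curve, are stable pairs and have a fine
quasi-projective moduli space. Stability follows from a count of sections.
The moduli space is obtained without invariant theory, and without any group
quotient. We show that a framed sheaf has canonical generators, so that the
moduli functor is a retract of a quasi-projective scheme.
\end{abstract}

\maketitle

\section{Introduction}

Moduli spaces of framed sheaves are a basic tool in instanton counting and in
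geometric representation theory. On the projective plane they can be described
by linear data \cite{Nak}. On an arbitrary smooth projective surface one relies
on a theorem of Bruzzo and Markushevich \cite[Theorem 3.1]{BM}. It says that the
sheaves of given Chern character with a good framing on a big and nef curve $D$
are all stable pairs for one choice of the stability parameters, and that they
have a fine moduli space, which is quasi-projective.

The proof in \cite{BM} rests on three earlier results: Lehn's boundedness theorem
\cite{Lehn}, Grothendieck's lemma on slopes in a bounded family, and the
construction of moduli of stable pairs by geometric invariant theory, due to
Huybrechts and Lehn \cite{HL1,HL2}. The extensions to stacks \cite{BS} and to
higher dimensions \cite{AKL} also pass through moduli of stable pairs.
In this paper we prove the full statement (Theorem \ref{main}) without any of
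these three results. Apart from basic facts about coherent sheaves, we use only
Kleiman's criterion and the existence of the Quot and Picard schemes.

The idea is that a framing singles out sections. If $\E$ is framed and
$m\gg0$, we can cut out a line in $H^0(\E(m))$ by asking a section to vanish at
some points and imposing linear conditions on its restriction to $D$. These lines
span $H^0(\E(m))$, and Cramer's rule turns them into a system of generators of
$\E(m)$ which is canonical up to a common scalar. Usually one parametrizes
sheaves together with generators and then has to divide by the choice of
generators. Here we just take the closed subscheme on which the generators are
the canonical ones. It is quasi-projective and carries a universal family by
construction.

Invariant theory was also avoided by Nevins \cite{Nev}, who used the
infinitesimal neighbourhoods of $D$. He assumes that $D$ is smooth, and obtains
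a scheme without showing that it is quasi-projective. Several of our steps have
antecedents. Counting sections along multiples of $D$ in order to apply
Kleiman's criterion is Lehn's approach to boundedness; see also
\cite[Theorem 5.5]{BS}. We observe that for a good framing this count takes a few
lines and gives the slope estimate directly. The passage from that estimate to
stability, by means of the polarization $C+nD$, is the one in \cite{BM}.
Lemma \ref{sections} is an easy substitute for the Le Potier--Simpson estimate.
Lemma \ref{points} adapts the stationarity argument from the theory of secant
varieties, due to {\AA}dlandsvik \cite{Ad}; see also \cite{Nen,BC}. The map
$\omega$ of Section \ref{generators} is Gieseker's \cite{Gie}, and the use of
determinants in place of invariant theory goes back to Faltings \cite{Fal}.

Section \ref{framed} contains the definitions and Section \ref{stability} proves
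stability; a reader who wishes to quote \cite{HL1,HL2} may stop there. The moduli
space is constructed in Sections \ref{generators} and \ref{moduli}. The last
section gives two examples.

Schemes are separated and of finite type over $\C$, and sheaves are coherent.
A curve on a surface is any nonzero effective divisor; it may be reducible or
non-reduced.

\section{Framed sheaves}\label{framed}

Throughout, $X$ is a smooth connected projective surface, $D\subset X$ is a big
and nef curve, so that $D^2>0$, and $\E_D$ is a locally free sheaf of rank
$r\ge1$ on $D$. For a divisor $H$ and a sheaf $\F$ of positive rank on $X$ we
write $\mu^H(\F)=c_1(\F)\cdot H/\rk\F$. We recall the notions used in \cite{BM}.

\begin{defin}
A framed sheaf is a torsion-free sheaf $\E$ on $X$ together with an isomorphism
$\phi\colon\E_{|D}\to\E_D$. A family of framed sheaves over a scheme $S$ is an
$S$-flat sheaf $\bG$ on $X\times S$ with torsion-free fibres, together with an
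isomorphism $\bphi\colon\bG_{|D\times S}\to\E_D\boxtimes\cO_S$. Isomorphisms are
required to respect the framings. A fine moduli space is a scheme representing
the functor of isomorphism classes of families.
\end{defin}

\begin{defin}
The sheaf $\E_D$ is a good framing sheaf if there is a real number $A_0\geq 0$
with $rA_0<D^2$ such that $\deg F/\rk F\le\deg\E_D/r+A_0$ for all locally free
subsheaves $F\subset\E_D$ of constant positive rank.
\end{defin}

A local equation of $D$ is a nonzerodivisor on a framed sheaf $\E$. Hence $\E$ is
locally free of rank $r$ along $D$, and there is an exact sequence
\begin{equation}\label{seq}
0\to\E(-D)\to\E\to\E_D\to0 .
\end{equation}

\begin{defin}\label{defstable}
Let $H$ be ample and $\delta>0$. A framed sheaf $(\E,\phi)$ is
$(H,\delta)$-stable if every subsheaf $\F\subset\E$ of rank $s$, with $0<s<r$,
satisfies
\begin{enumerate}
\item[(a)] $\mu^H(\F)<\mu^H(\E)-\delta/r$ if $\F\subset\E(-D)$;
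\item[(b)] $\mu^H(\F)<\mu^H(\E)+\delta/s-\delta/r$ otherwise.
\end{enumerate}
\end{defin}

A torsion-free sheaf $\E$ on $X$ has homological dimension at most $1$ and is
locally free outside a finite set. If $\F\subset\E$ is saturated, that is, if
$\E/\F$ is torsion-free, then $\F$ is locally free wherever $\E$ is, and
$\F_{|\Gamma}\to\E_{|\Gamma}$ is injective for every curve $\Gamma$. Saturating a
subsheaf does not decrease its slope with respect to a nef divisor.

We shall use Kleiman's criterion in the following form; see Theorem 1.7.8 and
Lemmas 1.7.2 and 1.7.6 in \cite{HLbook}.

\begin{thm}\label{kleiman}
Let $H$ be very ample. Consider a set of torsion-free sheaves $\E$ on $X$ with
the same Hilbert polynomial, on which $h^0(\E)$ and $h^0(\E_{|\Gamma})$, for general
$\Gamma\in|H|$, are bounded. Then for all large $m$, independently of $\E$, the
sheaf $\E(mH)$ is globally generated and has no higher cohomology.
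\end{thm}

\section{Stability}\label{stability}

In Sections \ref{stability}--\ref{moduli}, $\E_D$ is a good framing sheaf, and all
framed sheaves have a fixed Chern character $c\in H^*(X,\QQ)$. Let $\MMM$ be the
set of their underlying sheaves; we may assume that it is nonempty. A
\emph{constant} is a number that depends neither on $\E\in\MMM$ nor on a choice of
subsheaf. For instance, $\mu=\mu^D(\E)$ is a constant. Saturating and restricting
to $D$, we get
\begin{equation}\label{slopeD}
\mu^D(\F)\le\mu+A_0\qquad\text{for all } 0\ne\F\subset\E\in\MMM .
\end{equation}

\begin{lemma}\label{count}
Let $L$ be a line bundle and $C$ a very ample divisor on $X$. There is a constant
$b$ such that the sheaves $\G=\E\otimes L$, $\E\in\MMM$, satisfy $h^i(\G)\le b$ for
all $i$ and $h^0(\G_{|\Gamma})\le b$ for all $\Gamma\in|C|$.
\end{lemma}

\begin{proof}
Let $M$ be a line bundle. If there is a nonzero map $M\to\E$, then
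$c_1(M)\cdot D\le\mu+A_0$ by \eqref{slopeD}. If there is a nonzero map $\E\to M$,
then \eqref{slopeD}, applied to the kernel, gives $c_1(M)\cdot D\ge\mu-(r-1)A_0$.
As $D^2>0$, there is therefore a constant $t>0$ such that $H^0(\G(-tD))=0$ and, by
Serre duality, $H^2(\G(tD))=0$. The twists of \eqref{seq} now give
$$
h^0(\G)\le\sum_{j=0}^{t-1}h^0(\E_D\otimes L(-jD)),\qquad
h^2(\G)\le\sum_{j=1}^{t}h^1(\E_D\otimes L(jD)).
$$
Since $\chi(\G)$ is a constant, $h^1(\G)$ is bounded too. This holds for every $L$,
so it also bounds $h^0(\G_{|\Gamma})\le h^0(\G)+h^1(\G(-C))$.
\end{proof}

\begin{prop}\label{stable}
There are a very ample divisor $H$ and a constant $A\ge0$ such that
\begin{equation}\label{slopeH}
rA<H\cdot D\qquad\text{and}\qquad
\mu^H(\F)\le\mu^H(\E)+A\quad\text{for all } 0\ne\F\subset\E\in\MMM .
\end{equation}
All framed sheaves are $(H,\delta)$-stable for every $\delta$ in the nonempty
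interval $$r(r-1)A<\delta<r(H\cdot D-A).$$
\end{prop}

\begin{proof}
Fix a very ample $C$, and let $\Gamma\in|C|$ be a smooth curve, of genus $g$, along
which $\E$ is locally free. If $\F\subset\E$ is saturated of rank $s>0$, then
$$
s\,(\mu^C(\F)+1-g)=\chi(\F_{|\Gamma})\le h^0(\E_{|\Gamma})\le b
$$
by Lemma \ref{count}. So $\mu^C(\F)\le\mu^C(\E)+A_1$ for a constant $A_1\ge0$. By
\eqref{slopeD} and the inequality $rA_0<D^2$, the ample divisor $H=C+nD$ and the
number $A=A_1+nA_0$ satisfy \eqref{slopeH} for $n\gg0$. We multiply both by an
integer to make $H$ very ample.

If $\F\subset\E(-D)$, then \eqref{slopeH}, applied to $\F(D)$, gives
$\mu^H(\F)\le\mu^H(\E)+A-H\cdot D$, and the upper bound on $\delta$ yields
Definition \ref{defstable}(a). The lower bound yields (b), because
$\frac1s-\frac1r\ge\frac1{r(r-1)}$ for $0<s<r$.
\end{proof}

\section{Canonical generators}\label{generators}

We fix $H$ and $A$ as in \eqref{slopeH} and write $\F(m)=\F(mH)$. First we turn the
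bound on slopes into a bound on sections.

\begin{lemma}\label{sections}
Let $L$ be a line bundle. There are constants $B$ and $m_0$ such that, for
$\G=\E\otimes L$ with $\E\in\MMM$, for $\F\subset\G$ saturated and for $m\ge m_0$,
$$
h^0(\F(m))\le\rk\F\cdot\big(\tfrac1r\chi(\G(m))+Am+B\big).
$$
\end{lemma}

\begin{proof}
Let $s=\rk\F>0$. Let $\Gamma\in|H|$ be a smooth curve, of genus $g$, along which $\G$
is locally free, and let $F\subset G$ be the restrictions of $\F\subset\G$ to $\Gamma$.
We claim that
\begin{equation}\label{curve}
h^0(F(j))\le s\,\big(\tfrac1r\chi(G(j))+A\big)
\end{equation}
for all $j$ larger than a constant $m_0\geq0$. If $H^1(F(j))=0$, this follows from
Riemann--Roch and \eqref{slopeH}. Otherwise there is a nonzero map
$F(j)\to K_\Gamma$. Its kernel is $F'(j)$, where $F'\subset G$ has rank $s-1$. With $b$
as in Lemma \ref{count}, we get
$$
h^0(F(j))\le g+h^0(F'(j))\le g+b+(s-1)jH^2 .
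$$
This implies \eqref{curve} for large $j$, since $\frac1r\chi(G(j))-jH^2$ is a constant.

Now sum \eqref{curve} over $m_0<j\le m$, using
$h^0(\F(j))-h^0(\F(j-1))\le h^0(F(j))$ and
$\chi(G(j))=\chi(\G(j))-\chi(\G(j-1))$. The remaining term
$h^0(\F(m_0))\le h^0(\G(m_0))$ is bounded by Lemma \ref{count}.
\end{proof}

A bound of this kind controls the conditions imposed by general points.

\begin{lemma}\label{points}
Let $\G$ be a torsion-free sheaf of rank $r$ on $X$, and let $a\ge0$ be an integer
such that $h^0(\F)\le a\rk\F$ for all saturated $\F\subset\G$. Let $Z\subset X$ be a
general set of $n$ points. Then the evaluation map
$H^0(\G)\to\bigoplus_{z\in Z}\G_{|z}$ is
\begin{enumerate}
\item[(i)] injective if $n\ge a+r$;
\item[(ii)] surjective if $n\le h^0(\G)-(r-1)(a+r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All points are taken in the locus where $\G$ is locally free. Let
$V_Z\subset H^0(\G)$ be the space of sections vanishing on $Z$, and let $\F_Z$ be the
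saturation of the subsheaf they generate. Let $d_j$ be the least value of
$\dim V_Z$ for $|Z|=j$, and put $s_j=d_j-d_{j+1}$. The least value is attained for
general $Z$, so there is a set $\Sigma$ of $a+r+1$ points with $\dim V_Z=d_{|Z|}$ for
all $Z\subset\Sigma$. For $Z\subsetneq\Sigma$ we have
$$
\rk\F_Z=\max_{x\notin Z}\,(\dim V_Z-\dim V_{Z\cup\{x\}})=s_{|Z|} .
$$
In particular $r\ge s_0\ge s_1\ge\dots\ge s_{a+r}$.

Suppose that $s_{a+r}>0$. Then the $r+1$ integers $s_a,\dots,s_{a+r}$ lie between $1$
and $r$, so $s_{j-1}=s_j=s>0$ for some $j$ with $a<j\le a+r$. Take $Z\subset\Sigma$
with $|Z|=j$. For each $z\in Z$ the saturated subsheaves
$\F_Z\subset\F_{Z\setminus\{z\}}$ have the same rank, hence coincide. Thus
$H^0(\F_Z)$ contains all the spaces $V_{Z\setminus\{z\}}$. Evaluation on $Z$ maps
$V_{Z\setminus\{z\}}$ onto a subspace of dimension $d_{j-1}-d_j=s$ of the summand
$\G_{|z}$. So $h^0(\F_Z)\ge js>a\rk\F_Z$, a contradiction.

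Therefore $s_{a+r}=0$. As $\G$ is torsion-free, this means that $d_{a+r}=0$, which
is (i). It follows that $h^0(\G)=s_0+\dots+s_{a+r-1}$, so at least
$h^0(\G)-(r-1)(a+r)$ of these terms are equal to $r$. They are the first ones, so
$d_0-d_n=rn$ for $n$ as in (ii).
\end{proof}

By Lemma \ref{count} and Theorem \ref{kleiman}, for $m\gg0$ all the sheaves $\E(m)$,
$\E\in\MMM$, are globally generated and have no higher cohomology. For such an $m$
and a framed sheaf $(\E,\phi)$, put
$$
V=H^0(\E(m)),\qquad U=H^0(\det(\E(m))),\qquad W=H^0(\E_D(m)).
$$
Neither $W$ nor $N=\dim V$ depends on $(\E,\phi)$. The exterior product of sections
and the framing give linear maps $\omega\colon\ext^rV\to U$ and $\phi\colon V\to W$.
Whenever $rk+l=N-1$, they define a map
\begin{gather*}
\sigma\colon (U^\vee)^{\otimes k}\otimes(W^\vee)^{\otimes l}\longrightarrow
\ext^{N-1}V^\vee= V\otimes\det V^\vee,\\
\xi_1\otimes\dots\otimes\xi_k\otimes\lambda_1\otimes\dots\otimes\lambda_l\longmapsto
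\omega^*\xi_1\wedge\dots\wedge\omega^*\xi_k\wedge
\phi^*\lambda_1\wedge\dots\wedge\phi^*\lambda_l .
\end{gather*}

\begin{prop}\label{onto}
For every $m\gg0$ there are $k,l\ge0$ with $rk+l=N-1$ such that $\sigma$ is
surjective for all framed sheaves $(\E,\phi)$.
\end{prop}

\begin{proof}
By \eqref{seq} we have $\chi(\E(m)(-D))=N-rm\,H\cdot D+O(1)$. So Lemma
\ref{sections} shows that $\E(m)$ and $\E(m)(-D)$ satisfy the hypothesis of Lemma
\ref{points} with, respectively, integers
$$
a=N/r+Am+O(1),\qquad a'=N/r+(A-H\cdot D)m+O(1)
$$
that do not depend on $\E$. Put $k=a'+r$. Then
\begin{equation}\label{gap}
N-(r-1)(a+r)-k=(H\cdot D-rA)\,m+O(1),
\end{equation}
which is positive for $m\gg0$. Let $Z\subset X\setminus D$ be a general set of $k+1$
points. For each subset $Y\subset Z$ of $k$ points, let $V_Y\subset V$ be the space
of sections vanishing on $Y$.

By Lemma \ref{points}(ii), $V\to\bigoplus_{z\in Z}\E(m)_{|z}$ is surjective. Hence the
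spaces $V_Y$ span $V$, and each has dimension $N-rk\ge r$. Put $l=N-rk-1$. By Lemma
\ref{points}(i), $V_Y$ meets $\ker\phi=H^0(\E(m)(-D))$ only in $0$.

Let $0\ne v\in V_Y$. Since $\phi$ embeds the $(l+1)$-dimensional space $V_Y$ in $W$,
there are $\lambda_1,\dots,\lambda_l\in W^\vee$ that cut out the line $\C v$ in $V_Y$.
Let $\xi_i\in U^\vee$ be evaluation at the $i$-th point $y_i$ of $Y$, with respect to a
basis of $\E(m)_{|y_i}$. Then $\omega^*\xi_i$ is the exterior product of the $r$
coordinates of the map $V\to\E(m)_{|y_i}$. So
$\sigma(\xi_1\otimes\dots\otimes\lambda_l)$ is the exterior product of $N-1$ linear forms
on $V$ whose common kernel is $\C v$. Such a product spans
$\C v\otimes\det V^\vee$. Thus the image of $\sigma$ contains every
$V_Y\otimes\det V^\vee$.
\end{proof}

\section{Quasi-projective moduli spaces}\label{moduli}

The source of $\sigma$ depends only on $\det\E$, which varies in a projective scheme.
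This gives canonical generators in families.

\begin{lemma}\label{family}
There are integers $m$ and $n$, and a rule which assigns to every family
$(\bG,\bphi)$ over a scheme $S$ a line bundle $\cL$ on $S$ and a surjection
$$u\colon\cO_X(-m)^{\oplus n}\boxtimes\cL\to\bG,$$
compatibly with isomorphisms of families and with base change.
\end{lemma}

\begin{proof}
We write $p$ for any projection along $X$. We first make some choices that do not
involve the family. Fix $m,k,l$ as in Proposition \ref{onto}, a point $x_0\in D$,
and a basis of $\E_D(m)_{|x_0}$. Let $J$ be the part of the Picard scheme of $X$
which parametrizes line bundles with the same rational first Chern class as the
sheaves $\E(m)$. It is projective, and carries a Poincar\'e bundle $\cP$
trivialized along $x_0\times J$. Every family of these line bundles over $S$,
trivialized along $x_0\times S$, is isomorphic to $(\id\times f)^*\cP$ for a unique
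$f\colon S\to J$, by a unique isomorphism respecting the trivializations
\cite[Chapter 9]{FGA}. We take $m$ so large that the line bundles in $J$ have no
higher cohomology. Then $p_*\cP$ is locally free and commutes with base change.
As $J$ is projective, we can choose a line bundle $\cA$ on $J$ and a surjection
$$
\cA^{\oplus n}\to\cT:=\big((p_*\cP)^\vee\big)^{\otimes k}\otimes(W^\vee)^{\otimes l}.
$$

Now let $(\bG,\bphi)$ be a family over $S$. The sheaf $\cV=p_*(\bG(m))$ is locally
free of rank $N$ and commutes with base change, and $p^*\cV\to\bG(m)$ is surjective.
The kernel $\cK$ is $S$-flat with locally free fibres, so it is locally free, of
rank $N-r$. Put $\Delta=\det p^*\cV\otimes\det\cK^\vee$. Exterior multiplication
$\ext^rp^*\cV\otimes\det\cK\to\det p^*\cV$ gives a map $\ext^rp^*\cV\to\Delta$, which
identifies $\Delta$ with $\ext^r(\bG(m))$ wherever $\bG$ is locally free. In
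particular $\Delta$ restricts to $\det(\E(m))$ for each fibre $\E$ of $\bG$, and
$\bphi$ trivializes $\Delta$ along $x_0\times S$. We obtain $f\colon S\to J$ and an
identification $p_*\Delta=f^*p_*\cP$, hence a map $\ext^r\cV\to f^*p_*\cP$. The
framing also gives a map $\cV\to W\otimes\cO_S$.

On the fibres these two maps are $\omega$ and $\phi$. The formula for $\sigma$
therefore defines a map $f^*\cT\to\cV\otimes\det\cV^\vee$, which is surjective by
Proposition \ref{onto}. With $\cL=f^*\cA\otimes\det\cV$ we get a surjection
$\cL^{\oplus n}\to\cV$, and composing with $p^*\cV\to\bG(m)$ gives $u$. Each step
commutes with isomorphisms and with base change.
\end{proof}

We can now prove the theorem of Bruzzo and Markushevich.

\begin{thm}\label{main}
Let $\E_D$ be a good framing sheaf on a big and nef curve $D$ in a smooth projective
surface $X$, and let $c\in H^*(X,\QQ)$. For a suitable ample divisor $H$ and a
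suitable $\delta>0$, every framed sheaf with Chern character $c$ is
$(H,\delta)$-stable. These framed sheaves have a fine moduli space $\M_X(c)$, and it
is a quasi-projective scheme.
\end{thm}

\begin{proof}
Stability was proved in Proposition \ref{stable}. Take $m,n$ as in Lemma
\ref{family}. Let $Q$ be the Quot scheme of quotients of $\cO_X(-m)^{\oplus n}$ with
the Hilbert polynomial determined by $c$, and let $\PP$ be the space of lines in
$\Hom(\cO_X(-m)^{\oplus n},\E_D)$. A morphism from $S$ to the projective scheme
$Q\times\PP$ is the same as an isomorphism class of diagrams
$$
\bG\xleftarrow{\ u\ }\cO_X(-m)^{\oplus n}\boxtimes\cL
\xrightarrow{\ \beta\ }\E_D\boxtimes\cO_S ,
$$
where $\cL$ is a line bundle on $S$, $u$ is an $S$-flat quotient with that Hilbert
polynomial, and $\beta$ is nonzero on every fibre. Since $\E_D\boxtimes\cO_S$ is
$S$-flat, the vanishing of $\beta$ on $\ker u$ defines a closed subscheme
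\cite[Chapter 5]{FGA}. Over it, $\beta$ induces a map
$\bphi\colon\bG_{|D\times S}\to\E_D\boxtimes\cO_S$. By the same flatness, it is an open
condition that $\bphi$ be an isomorphism. It is also an open condition that the
fibres of $\bG$ be torsion-free \cite[Proposition 2.3.1]{HLbook} and have Chern
character $c$. We obtain a quasi-projective scheme $R\subset Q\times\PP$ which
represents families $(\bG,\bphi)$ of framed sheaves equipped with a pair $(\cL,u)$.
Let $\bU$ be the family of framed sheaves over $R$; from here on we omit the
framings from the notation.

Lemma \ref{family} assigns to each family $\bG$ over $S$ a morphism
$\gamma_{\bG}\colon S\to R$. It depends only on the isomorphism class of $\bG$, and
$$
\gamma_{\bG}^*\,\bU\simeq\bG,\qquad
\gamma_{h^*\bG}=\gamma_{\bG}\circ h\quad\text{for all } h\colon S'\to S .
$$
Put $e=\gamma_{\bU}\colon R\to R$, and let $\M_X(c)\subset R$ be the equalizer of $e$
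and $\id_R$. It is a closed subscheme of $R$, hence quasi-projective.

Let $\bG$ be a family over $S$. Any $h\colon S\to R$ with $h^*\bU\simeq\bG$ satisfies
$\gamma_{\bG}=e\circ h$. Taking $h=\gamma_{\bG}$, we see that $\gamma_{\bG}$ factors
through $\M_X(c)$. If any other such $h$ factors through $\M_X(c)$, then
$h=e\circ h=\gamma_{\bG}$. So $\bG$ is the pullback of $\bU$ by exactly one morphism
$S\to\M_X(c)$.
\end{proof}

\section{Examples}

In both examples $X=\PP^2$ and $D=H$ is the line $z=0$.

\subsection{Rank one}
Let $\E$ be the ideal sheaf of a finite subscheme of $\PP^2\setminus D$. Then $\omega$
is the inclusion of $V$ in $U=H^0(\cO(m))$. One may take $k=N-1$ and $l=0$, and
$\sigma$ is surjective simply because $U^\vee\to V^\vee$ is. In higher rank $V$ is not
given as a subspace of a fixed space, and Proposition \ref{onto} takes the place of
this inclusion.

\subsection{A framing sheaf which is not good}
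Let $\E=\cO\oplus\cO(1)$ and $\E_D=\E_{|D}$. The least possible value of $A_0$ is
$\frac12$, so $rA_0=D^2$. With $A=A_0$, the coefficient of $m$ in \eqref{gap}
vanishes. The conclusion of Proposition \ref{onto} does fail here. Indeed, the
automorphism $(v_0,v_1)\mapsto(v_0,v_1+zv_0)$ of the framed sheaf $\E$ acts trivially
on $U$, $W$ and $\det V$, but not on $V$, and $\sigma$ is equivariant. So the
proposition needs the strict inequality in the definition of a good framing sheaf.

\bigskip\frenchspacing
\end{document}
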